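\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\begin{document}

\title{Interior $HW^{1,p}$ estimates for degenerate elliptic systems with layered coefficients structured on H\"ormander's vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_q$ be arbitrary smooth H\"ormander vector fields in a domain of $\R^n$. We study the system
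\[
\sum_{\beta=1}^N\sum_{i,j=1}^qX_i^*\big(a^{ij}_{\alpha\beta}(x)X_ju^\beta\big)=\sum_{i=1}^qX_i^*f^i_\alpha,\qquad\alpha=1,\dots,N,
\]
under the strong Legendre condition. The coefficients may be merely measurable across a family of layers: on each small ball they only have to be close in mean to a function of one function $\phi$, whose horizontal gradient is close in mean to a unit vector. No smoothness of the layers is required. We prove interior $HW^{1,p}$ estimates for all $1<p<\infty$, with Muckenhoupt weights, for solutions known only to lie in $HW^{1,s}$ for some $s>1$. An example in the Heisenberg group shows that a single characteristic point on an interface can destroy the estimates.
\end{abstract}

\section{Introduction}

Consider smooth real vector fields
\[
X_i=\sum_{j=1}^nb_{ij}(x)\partial_{x_j},\qquad i=1,\dots,q,
\]
in a domain $\Omega\subset\R^n$, $n\ge2$, which together with their iterated commutators span $\R^n$ at every point (H\"ormander's condition). The geometry of such fields, and the regularity theory of operators built from them with smooth coefficients, are well understood; see \cite{RS}, \cite{NSW}, \cite{J}, \cite{St}. Our subject is the system
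\begin{equation}\label{system}
X_i^*\big(a^{ij}_{\alpha\beta}(x)X_ju^\beta\big)=X_i^*f^i_\alpha,\qquad\alpha=1,\dots,N,
\end{equation}
with discontinuous coefficients. Here $X_i^*$ is the formal adjoint of $X_i$ and repeated indices are summed. We ask when $Xu$ is locally as integrable as $\F=(f^i_\alpha)$.

Zhu, Bramanti and Niu \cite{ZBN} proved that $\F\in L^p$ implies $Xu\in L^p_{loc}$, for $2<p<\infty$, when the $X_i$ generate a Carnot group and the coefficients are in $VMO_{loc}$. Caruso \cite{Ca} obtained $L^p$ estimates, $p\ge2$, for general H\"ormander fields and a single equation with symmetric $VMO$ coefficients. For systems on general fields with $VMO$ coefficients, Dong and Niu \cite{DN} proved higher integrability and Morrey estimates. Quasilinear equations in the Heisenberg group with $VMO$ or small $BMO$ coefficients are treated in \cite{MZZ}, and nonvariational operators with $VMO$ coefficients in \cite{BB}. In all these works the coefficients oscillate little in \emph{every} direction, so a jump of arbitrary size across a hypersurface is excluded. For elliptic systems more is known. Solutions for laminates are Lipschitz continuous \cite{CKV}, and $L^p$ estimates hold for coefficients which are measurable in one direction and have small oscillation in the others: see Dong--Kim \cite{DK} and Byun--Wang \cite{BW}. We know of no subelliptic result of this kind, even for one equation in the Heisenberg group.

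In this paper we prove such a result for systems and for all H\"ormander vector fields (Theorem \ref{main}). A typical case is
\begin{equation}\label{typical}
a(x)=\bar a(\phi(x)),\qquad\bar a\text{ Borel measurable},\quad X\phi\in VMO_{loc},\quad|X\phi|\ge c>0.
\end{equation}
The hypothesis involves only the horizontal gradient of $\phi$. In the first Heisenberg group, the level sets of a function with continuous nonvanishing horizontal gradient can have Euclidean Hausdorff dimension $5/2$ \cite{KS}, so the layers cannot in general be flattened by a change of variables. Our assumption also covers $VMO$ coefficients. Thus the theorem of \cite{ZBN} is extended to general vector fields, to layered coefficients, to all $1<p<\infty$, to $A_p$ weights and to solutions of infinite energy. In (\ref{typical}) the lower bound on $|X\phi|$ cannot be replaced by one on the Euclidean gradient (Theorem \ref{counter}).

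As in \cite{ZBN}, we combine an approximation theorem, proved by compactness, with estimates on a maximal function; this scheme comes from Caffarelli--Peral \cite{CP} and was developed by Byun--Wang and by Shen \cite{Sh}. The group dilations are replaced by the scaling maps of Nagel, Stein and Wainger, in the form given by Street \cite{St}. Since the coefficients may oscillate at every scale, their limit is a homogenized laminate, which we identify by the method of Murat and Tartar \cite{T}. The limit system has bounded horizontal gradient; the proof joins the tangential estimates of Kohn--Nirenberg \cite{KN} to the use of the conormal derivative made in \cite{CKV}, \cite{DK}.

The main difficulty is that the Euclidean argument needs the weak continuity of the Jacobians $X_if\,X_jg-X_jf\,X_ig$, which fails when $[X_i,X_j]\ne0$ (see \cite{BFTT} for compensated compactness in Carnot groups). We recover it for the functions $f=P(\phi)$ which occur in the proof. The Jacobian is controlled by half a derivative of $f$ along $[X_i,X_j]$, and this half derivative, unlike $Xf$, behaves continuously under Lipschitz compositions. This is Lemma \ref{jacobian}, the principal new ingredient.

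Section 2 contains the background and the statements. The approximation theorem is proved in Section 3, the maximal function estimates in Section 4, and the $L^p$ estimates in Section 5. Section 6 gives the counterexample.

\section{Preliminaries and statement of the results}

\subsection{Background on H\"ormander's vector fields}

\begin{definition}[Distance and Sobolev spaces]
The Carnot--Carath\'eodory distance $d(x,y)$ is the infimum of the $T>0$ such that $x$ and $y$ are joined by an absolutely continuous curve $\gamma:[0,T]\to\Omega$ with $\gamma'=\sum c_i(t)X_i(\gamma)$ and $\sum c_i^2\le1$. For $D$ open, $HW^{1,p}(D)$ is the space of $u\in L^p(D)$ with $Xu=(X_1u,\dots,X_qu)\in L^p(D)$, and $HW_0^{1,p}(D)$ is the closure of $C_0^\infty(D)$ in it.
\end{definition}

We use the same notation for vector valued functions. For a $d$-ball $B=B_r(x)$ we write $\lambda B=B_{\lambda r}(x)$ and
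\[
f_B=\frac1{|B|}\int_Bf\,dx,\qquad\|f\|_{p,B}=\big((|f|^p)_B\big)^{1/p}.
\]
We say that $f\in VMO_{loc}(\Omega)$ if $\|f-f_{B_r(x)}\|_{2,B_r(x)}\to0$ as $r\to0$, locally uniformly in $x$.

Smooth functions are dense in $HW^{1,p}$, and $|Xd(x_0,\cdot)|\le1$ a.e. (see \cite{GN}). If $\beta$ is a bounded Borel function, $P(t)=\int_0^t\beta$, and $\phi\in HW^{1,2}$, then
\begin{equation}\label{chain}
X\big(P(\phi)\big)=\beta(\phi)X\phi .
\end{equation}
Indeed this holds for continuous $\beta$ by density, and it is preserved by bounded pointwise limits of $\beta$.

Fix an open set $\Omega''\Subset\Omega$. By \cite{NSW} and \cite{J} there is $r_0\in(0,1]$ such that all the balls $B=B_r(x)$ with $d(x,\Omega'')\le100r_0$ and $r\le100r_0$ lie in one compact subset of $\Omega$ and satisfy $|2B|\le c|B|$ and, for $1\le p<\infty$,
\begin{equation}\label{poincare}
\|u-u_B\|_{p,B}\le c_pr\|Xu\|_{p,B},\qquad\|v\|_{p,B}\le c_pr\|Xv\|_{p,B}
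\end{equation}
for $u\in HW^{1,p}(B)$, $v\in HW_0^{1,p}(B)$. We call a ball \emph{small} if it is contained in $\Omega''$ and has radius at most $r_0$. Since $d$ is a length metric, for $y\in B_r(x)$ and $\rho\le2r$ the set $B_\rho(y)\cap B_r(x)$ contains a ball of radius $\rho/4$. Hence
\begin{equation}\label{regular}
|B_\rho(y)\cap B_r(x)|\ge c^{-1}|B_\rho(y)|,
\end{equation}
and for small $B$ the spaces $(2B,d,dx)$ are of homogeneous type with uniform constants.

A weight $w$ belongs to $A_p$, $1<p<\infty$, if
\[
[w]_p=\sup_{B\Subset\Omega}\,w_B\,\big((w^{-1/(p-1)})_B\big)^{p-1}<\infty .
\]
We write $w(E)=\int_Ew\,dx$ and $L^p_w=L^p(w\,dx)$. By (\ref{regular}), $w$ then belongs to the class $A_p(2B)$ of the space $(2B,d,dx)$, with constant at most $c[w]_p$. For a small ball $B$ of radius $r$ and $f\in L^1(B)$, extended by zero, let
\[
\M_Bf(x)=\sup\big\{|f|_{B_\rho(y)}:\ y\in B,\ \rho\le r,\ x\in B_\rho(y)\big\}.
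\]
The theory of weights in spaces of homogeneous type (see \cite{HPR}) gives:

\begin{lemma}\label{weights}
Let $B$ be small. The operator $\M_B$ is of weak type $(1,1)$ for Lebesgue measure. If $w\in A_p(2B)$ with constant at most $W$, then:

(i) $\M_B$ is bounded on $L^p_w(B)$;

(ii) $c^{-1}(|E|/|B'|)^p\le w(E)/w(B')\le c(|E|/|B'|)^\vartheta$ for all balls $B'\subset2B$ and measurable $E\subset B'$;

(iii) $w\in A_{p/s}(2B)$ for some $s\in(1,p)$.

All the constants, including $\vartheta>0$ and $s$, depend only on $p$, $W$ and the doubling constant.
\end{lemma}

Summing (\ref{poincare}), with $p=1$, over the balls $B_{2^{-k}r}(x)$ gives $|u(x)|\le c\|u\|_{1,B}+cr\M_B(|Xu|)(x)$ for a.e. $x\in\frac12B$. Therefore
\begin{equation}\label{wpoincare}
\|u\|_{L^p_w(\frac12B)}\le c\big(w(B)^{1/p}\|u\|_{1,B}+r\|Xu\|_{L^p_w(B)}\big).
\end{equation}

Let $U_\rho$ be the Euclidean ball $\{|y|<\rho\}$ and $U=U_1$. For a word $I=(i_1,\dots,i_k)$ put $Z_{[I]}=[Z_{i_1},[\dots,Z_{i_k}]]$. The next theorem goes back to \cite{NSW}; for this form see \cite[\S3.3]{St} and \cite[\S7.1]{SS}. We decrease $r_0$ if necessary.

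\begin{theorem}[Scaling maps]\label{scaling}
For every small ball $B=B_r(x)$ there is a diffeomorphism $\Phi$ of $U$ onto an open subset of $B$, with $\Phi(0)=x$, such that $Z_i=\Phi^*(rX_i)$ and $h=|\det D\Phi|/|B|$ have the following properties, with constants independent of $B$:

(N1) $h$, $1/h$ and the coefficients of the $Z_i$ are bounded in $C^k(U)$ for each $k$;

(N2) $\sum_{|I|\le m}(Z_{[I]}(y)\cdot\xi)^2\ge c^{-1}|\xi|^2$ for $y\in U$, $\xi\in\R^n$, for a fixed $m$.
\end{theorem}

By (N1), subunit curves of $Z$ have bounded Euclidean speed. So for each $\rho\in(0,1)$ there is $\kappa\in(0,1)$, independent of $B$, with
\begin{equation}\label{kappa}
\kappa B\subset\Phi(U_\rho).
\end{equation}

\subsection{Assumptions and known results about degenerate systems}

We write $\|\cdot\|$ for the $L^2$ norm and $\|f\|_Z^2=\|Zf\|^2+\|f\|^2$. We shall use two classical estimates.

\begin{theorem}[Subelliptic estimate]\label{kohn}
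If $Z$ satisfies (N1), (N2), there is $\epsilon=\epsilon(m)\in(0,1]$ such that $\|f\|_{H^\epsilon(\R^n)}\le c\|f\|_Z$ for $f$ supported in a compact set $K\subset U$. The constant depends only on $K$ and on the constants in (N1), (N2). The same inequality holds for $X$ on compact subsets of $\Omega$.
\end{theorem}

See \cite{K} for the proof, and \cite[\S6.1]{St2} for the dependence of the constant.

\begin{theorem}[{\cite[Theorem 16]{RS}}]
If $f\in L^2$ is supported in a compact set $K\subset\Omega$ and $\sum X_l^2f\in L^2$, then $X_iX_jf\in L^2$ and $\|X_iX_jf\|\le c_K(\|\sum X_l^2f\|+\|f\|)$.
\end{theorem}

Multiply this inequality by $r^2\le1$ and pull it back by $\Phi$. We find that the fields of Theorem \ref{scaling} satisfy, uniformly in $B$,
\begin{equation}\label{RSZ}
\|Z_iZ_jf\|\le c\Big(\Big\|\sum Z_l^2f\Big\|+\|f\|\Big)\qquad\text{for $f$ compactly supported in }U.
\end{equation}
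Properties (N1), (N2) and (\ref{RSZ}) persist, with uniform constants, if $Z$ is replaced by $OZ$ for a constant orthogonal $q\times q$ matrix $O$.

Let $\E_\mu$ be the closed convex set of the linear maps $a$ of $(\R^N)^q$ such that
\[
a\xi\cdot\xi\ge\mu|\xi|^2,\qquad|a\xi|\le\mu^{-1}|\xi|\qquad\text{for all }\xi.
\]

\medskip\noindent\textbf{Assumption (H).} The fields $X_i$ are smooth and satisfy H\"ormander's condition in $\Omega$, and $a=(a^{ij}_{\alpha\beta}):\Omega\to\E_\mu$ is measurable. No symmetry is assumed.\medskip

A function $u\in HW^{1,s}(D)$, $s>1$, is a \emph{solution} to (\ref{system}) in $D$ if
\[
\int_DaXu\cdot X\varphi\,dx=\int_D\F\cdot X\varphi\,dx\qquad\text{for all }\varphi\in C_0^\infty(D;\R^N).
\]

\begin{definition}[Layered coefficients]\label{layered}
For a ball $B\subset\Omega''$ let
\[
\omega_a(B)=\inf\big(\|X\phi-\nu\|_{2,B}+\|a-\bar a(\phi)\|_{2,B}\big),
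\]
the infimum being over all real $\phi\in HW^{1,2}(B)$, unit vectors $\nu\in\R^q$ and Borel maps $\bar a:\R\to\E_\mu$. We say that $a$ is $(\delta,R)$-layered in $\Omega''$ if $\omega_a(B)<\delta$ for every ball $B\subset\Omega''$ of radius at most $R$.
\end{definition}

Note that $\phi$, $\nu$ and $\bar a$ may change from ball to ball, and that the transposed tensor $a^T$ is $(\delta,R)$-layered whenever $a$ is.

\subsection{Statement of the results}

\begin{theorem}\label{main}
Assume (H). Let $\Omega'\Subset\Omega''\Subset\Omega$, $1<p<\infty$, $s_0>1$ and $W\ge1$. There is $\delta>0$, depending only on $X,\Omega'',N,\mu,p,s_0,W$, with the following property. Suppose that $a$ is $(\delta,R)$-layered in $\Omega''$ for some $R>0$, and that $[w]_p\le W$. If $\F\in L^p_w(\Omega'')$ and $u\in HW^{1,s_0}(\Omega'')$ solves (\ref{system}) in $\Omega''$, then
\begin{equation}\label{mainest}
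\|u\|_{L^p_w(\Omega')}+\|Xu\|_{L^p_w(\Omega')}\le c\big(\|\F\|_{L^p_w(\Omega'')}+w(\Omega'')^{1/p}\|u\|_{L^1(\Omega'')}\big),
\end{equation}
where $c$ depends on the same quantities and on $R,\Omega'$.
\end{theorem}

\begin{corollary}\label{cor}
Assume (H) and one of the following:

(a) $a\in VMO_{loc}(\Omega)$;

(b) $a(x)=\mathcal A(g(x),\phi(x))$, where $\mathcal A:\R^k\times\R\to\E_\mu$ is Borel and uniformly Lipschitz in its first argument, $\phi\in HW^{1,2}_{loc}(\Omega)$, $g$ and $X\phi$ are in $VMO_{loc}(\Omega)$, and $|X\phi|$ is locally bounded away from zero.

Then (\ref{mainest}) holds for all $1<p<\infty$, all $w\in A_p$, and all solutions which belong to $HW^{1,s_0}(\Omega'')$ for some $s_0>1$.
\end{corollary}

\begin{proof}
We check that $\omega_a(B)\to0$, uniformly for $B=B_r(x)\subset\Omega''$, as $r\to0$. In case (a) take $\bar a\equiv a_B$. By H\"ormander's condition and compactness, $\max_i|X_i(x)|$ is bounded below on $\Omega''$. So there is a linear function $\phi$, with uniformly bounded gradient, such that $\nu=X\phi(x)$ is a unit vector, and then $|X\phi-\nu|\le cr$ on $B$. In case (b), $\lambda=|(X\phi)_B|$ is bounded below for small $r$. Use the function $\phi/\lambda$, the vector $\nu=(X\phi)_B/\lambda$ and $\bar a(t)=\mathcal A(g_B,\lambda t)$.
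\end{proof}

Case (a), with a Carnot group, $w=1$, $s_0=2$ and $p>2$, contains the main theorem of \cite{ZBN}. Theorem \ref{main} is a consequence of the following local statement.

\begin{theorem}\label{local}
Assume (H) and let $p,s_0,W$ be as above. There is $\delta>0$, with the dependence stated in Theorem \ref{main}, such that the following holds. Let $a$ be $(\delta,R)$-layered in $\Omega''$, $[w]_p\le W$, and let $B$ be a small ball of radius at most $R$. If $u\in HW^{1,s_0}(B)$ solves (\ref{system}) in $B$ with $\F\in L^p_w(B)$, then
\[
\|Xu\|_{L^p_w(\frac1{128}B)}\le c\big(\|\F\|_{L^p_w(B)}+w(B)^{1/p}\|u\|_{1,B}\big),
\]
with $c$ depending on the same quantities as $\delta$ and on $B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{local}]
By (\ref{wpoincare}), the same right-hand side bounds $\|u\|_{L^p_w(\frac1{256}B)}$. Cover $\overline{\Omega'}$ by finitely many balls $\frac1{256}B$, with $B$ as in Theorem \ref{local}, and add the estimates.
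\end{proof}

The following theorem shows that the lower bound on $|X\phi|$ cannot be dropped.

\begin{theorem}\label{counter}
In the Heisenberg group let $X_1=\partial_x-\frac y2\partial_t$, $X_2=\partial_y+\frac x2\partial_t$, and let $J(\xi_1,\xi_2)=(-\xi_2,\xi_1)$. For every $p>4$ there is $\gamma\in\R$ such that the scalar equation (\ref{system}), with $\F=0$ and
\[
a=I+\gamma\,\mathrm{sgn}(t)\,J,
\]
has a solution $u\in HW^{1,2}_{loc}(\R^3)$ for which $Xu$ is not in $L^p$ near the origin.
\end{theorem}

\begin{remark}
Here $\phi=t$ is smooth, $\nabla\phi\neq0$, and the origin is the only point of the interface $\{t=0\}$ where $X\phi=0$. For the Dirichlet problem, loss of regularity at characteristic points was discovered by Jerison \cite{J2}. Nor can Theorem \ref{main} allow measurable dependence on \emph{two} functions: the planar examples of Meyers \cite{M}, regarded as solutions independent of $t$ in the Heisenberg group, rule this out for every $p>2$.
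\end{remark}

\noindent\textbf{Dependence of constants.} A constant is called \emph{structural} if it depends only on $X,\Omega'',N,\mu$. The letter $c$ stands for a structural constant, which may also depend on the exponents, cutoff functions and parameters fixed in the argument at hand.

\section{Approximation by solutions of layered systems}

\begin{notation}
Write $\xi=(\xi_1,\xi')\in\R^N\times(\R^N)^{q-1}$. Given $a\in\E_\mu$ and $\sigma=a\xi$, put
\[
\Gamma=(\sigma_1,\xi'),\qquad\Theta=(\xi_1,\sigma').
\]
The block $a^{11}$ has an inverse of norm at most $\mu^{-1}$. Hence $\xi\mapsto\Gamma$ is invertible, and $\Theta=\hat a\Gamma$ for a linear map $\hat a$. Moreover
\begin{equation}\label{pivot}
c^{-1}|\xi|\le|\Gamma|\le c|\xi|,\qquad\Theta\cdot\Gamma=\sigma\cdot\xi .
\end{equation}
It follows that $a\mapsto\hat a$ is a Lipschitz map of $\E_\mu$ into $\E_{\mu_1}$, for some $\mu_1=\mu_1(\mu)>0$. Applying it twice gives back $a$.
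\end{notation}

We begin with the systems which will arise as limits. Below, $e_1=(1,0,\dots,0)\in\R^q$.

\begin{theorem}\label{model}
Let $(Z,h)$ satisfy (N1), (N2), let $\psi\in L^2(U)$ satisfy $Z\psi=e_1$, and let $\bar a:\R\to\E_\mu$ be Borel. Then $\psi$ is smooth with bounded derivatives. If $v\in HW^{1,2}(U)$ (with respect to $Z$) and
\begin{equation}\label{modeleq}
\int_Uh\,\bar a(\psi)Zv\cdot Z\varphi\,dy=0\qquad\text{for all }\varphi\in C_0^\infty(U;\R^N),
\end{equation}
then $\|Zv\|_{L^\infty(U_\rho)}\le c\|v\|_Z$. The numbers $\rho\in(0,1)$ and $c$ depend only on $n,q,N,\mu$ and the constants in (N1), (N2).
\end{theorem}

\begin{proof}
\emph{Step 1: coordinates.} We have $Z_{[I]}\psi=0$ for $|I|\ge2$. Therefore $\mathcal G\nabla\psi=Z_1$, where $\mathcal G=\sum_{|I|\le m}Z_{[I]}Z_{[I]}^T$. By (N2), $\nabla\psi$ is smooth with uniform bounds. We may assume $\psi(0)=0$. Since $Z_1\psi=1$, the length $|Z_1(0)|$ is bounded below. For $y'$ in the hyperplane orthogonal to $Z_1(0)$, consider
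\[
(y_1,y')\mapsto\exp\big((y_1-\psi(y'))Z_1\big)(y').
\]
Its Jacobian at $0$ is $\pm|Z_1(0)|$. So it gives coordinates, with uniform bounds, on a cube $Q_{3\ell}=(-3\ell,3\ell)^n$ of uniform size. Absorbing the Jacobian into $h$, we have in these coordinates
\[
\psi=y_1,\qquad Z_1=\partial_1,\qquad Z_j=\sum_{l\ge2}b_{jl}(y)\partial_l\quad(j\ge2).
\]
Multiply the $b_{jl}$ by a cutoff equal to $1$ on $Q_{2\ell}$, so that $b_{jl}\in C_0^\infty(\R^n)$.

Let $\zeta\in C_0^\infty(Q_\ell)$ and $f=\zeta v$. Testing (\ref{modeleq}) with $\zeta\varphi/h$ we obtain, for all $\varphi\in H^1(\R^n)$,
\begin{equation}\label{global}
\int\bar a(y_1)Zf\cdot Z\varphi=\int\G\cdot Z\varphi+\int g\cdot\varphi,
\end{equation}
where $\G=\bar a\,(v\,Z\zeta)$ and $g=-\sum_ihZ_i(\zeta/h)\,(\bar aZv)_i$.

\emph{Step 2: commutators.} Let $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$ for $\eta\in\R^{n-1}$. Let $\Lambda$ be the Fourier multiplier in $y'$ with symbol $\langle\eta\rangle$, and put $\|f\|_{(s)}=\|\Lambda^sf\|_{L^2(\R^n)}$. For $s>0$ and $\tau\in(0,1]$ let $M$ be the multiplier with symbol $m(\eta)=\langle\eta\rangle^s\langle\tau\eta\rangle^{-s-1}$. Since $|\nabla\log m|\le(2s+1)\langle\eta\rangle^{-1}$, Peetre's inequality and the mean value theorem give
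\[
\Big|\Big(\frac{m(\eta)}{m(\eta')}\Big)^{\pm1}-1\Big|\le c\,\frac{\langle\eta-\eta'\rangle^{2s+3}}{\max(\langle\eta\rangle,\langle\eta'\rangle)} .
\]
Apply Young's inequality on the Fourier side, for each fixed $y_1$. We find that, for $b\in C_0^\infty(\R^n)$, the operators
\begin{equation}\label{comm}
\Lambda(M^{\pm1}bM^{\mp1}-b),\qquad(M^{\pm1}bM^{\mp1}-b)\Lambda
\end{equation}
are bounded on $L^2$ uniformly in $\tau$. In particular so are $E_j=MZ_jM^{-1}-Z_j$ and $E_j'=M^{-1}Z_jM-Z_j$. Also, $M$ commutes with $\bar a(y_1)$.

\emph{Step 3: tangential regularity.} Put $z=Mf$. As $f,\partial_1f\in L^2$, both $z$ and $Mz$ are in $H^1(\R^n)$. Taking $\varphi=Mz$ in (\ref{global}),
\begin{equation}\label{energy}
\int\bar a\,(Zz+Ez)\cdot(Zz+E'z)=\int M\G\cdot(Zz+E'z)+\int Mg\cdot z .
\end{equation}
Let $\chi\in C_0^\infty(Q_{2\ell})$ equal $1$ on $Q_\ell$. Then $(1-\chi)z=(M\chi M^{-1}-\chi)z$, because $\chi f=f$. By (\ref{comm}), and Theorem \ref{kohn} applied to $\chi z$, we get $\|z\|_{(\epsilon)}\le c\|z\|_Z$. So the last integral in (\ref{energy}) is at most $c\|g\|_{(s-\epsilon)}\|z\|_Z$. Ellipticity now yields
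\[
\|MZf\|+\|Mf\|_{(\epsilon)}\le c\|z\|_Z\le c\big(\|f\|_{(s)}+\|\G\|_{(s)}+\|g\|_{(s-\epsilon)}\big).
\]
Letting $\tau\to0$, the last expression bounds $\|Zf\|_{(s)}+\|f\|_{(s+\epsilon)}$. We deduce that, for all $k\ge0$ and $\zeta\in C_0^\infty(Q_\ell)$,
\begin{equation}\label{tang}
\|\zeta Zv\|_{(k\epsilon)}+\|\zeta v\|_{((k+1)\epsilon)}\le c(k,\zeta)\|v\|_Z .
\end{equation}
Indeed, the case $k=0$ is Theorem \ref{kohn}. If (\ref{tang}) holds for $k$ and all cutoffs, it controls $\|f\|_{(s)}$, $\|\G\|_{(s)}$ and $\|g\|_{(s-\epsilon)}$ for $s=(k+1)\epsilon$, and the case $k+1$ follows.

\emph{Step 4: boundedness.} For $s>(n-1)/2$ one has $\|f\|_{L^\infty}\le c(\|f\|_{(s)}+\|\partial_1f\|_{(s)})$. By (\ref{tang}) this applies to $\partial_l(\zeta v)$ for $l\ge2$, and it bounds $Z_2v,\dots,Z_qv$ on $Q_{\ell/2}$. With $\sigma=\bar aZv$, it also applies to $\zeta h\sigma_1$, because the system reads $\partial_1(h\sigma_1)=\sum_{j\ge2}Z_j^*(h\sigma_j)$. Thus $\Gamma=(\sigma_1,Z_2v,\dots,Z_qv)$ is bounded on $Q_{\ell/2}$ by $c\|v\|_Z$, and by (\ref{pivot}) so is $Zv$.
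\end{proof}

The next lemma is our substitute for the weak continuity of Jacobians. Its point is that $\|Zf\|$ does not appear on the right-hand side.

\begin{lemma}\label{jacobian}
Let $Z$ satisfy (N1) and (\ref{RSZ}). Let $f,\theta,g\in HW^{1,2}(U)$ be real functions supported in a compact set $K\subset U$ and extended by zero. Suppose that $|f|\le\varepsilon\le1$ and
\[
|f(y)-f(y')|\le L\big(|\theta(y)-\theta(y')|+|y-y'|\big)\qquad\text{for all }y,y'.
\]
Then
\[
\Big|\int(Z_if\,Z_jg-Z_jf\,Z_ig)\,dy\Big|\le c\big(\|\theta\|_Z+\varepsilon^{1/2}\big)\|g\|_Z,
\]
where $c$ depends only on $K$, $L$ and the constants in (N1) and (\ref{RSZ}).
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(U)$ equal to $1$ near $K$. Let $S=\chi[Z_i,Z_j]$, and let $J_t$ be the Jacobian of its flow $e^{tS}$. The operators $V_tu=J_t^{1/2}\,u\circ e^{tS}$ form a unitary group on $L^2(\R^n)$, with generator $T=S+\frac12\operatorname{div}S$. Define
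\[
[u]^2=\int_0^\infty\|V_tu-u\|^2\frac{dt}{t^2},\qquad\{u\}^2=\int_0^1\|u\circ e^{tS}-u\|^2\frac{dt}{t^2}.
\]
Since $|J_t^{1/2}-1|\le ct$ for $t\le1$, the quantities $[u]+\|u\|$ and $\{u\}+\|u\|$ are comparable. Since $\int_0^\infty|e^{it\lambda}-1|^2t^{-2}dt=\pi|\lambda|$, the spectral theorem gives $[u]^2=\pi\||T|^{1/2}u\|^2$.

We claim that
\begin{equation}\label{half}
[u]\le c\|u\|_Z\qquad\text{if }u\in HW^{1,2}(U)\text{ and }\chi u=u .
\end{equation}
Let $H\ge1$ be the self-adjoint operator in $L^2(U)$ associated with the form $\|\cdot\|_Z^2$ on $HW_0^{1,2}(U)$. For $u_0$ in its domain we have $Hu_0=\sum Z_l^*Z_lu_0+u_0$ and $\|u_0\|_Z\le\|Hu_0\|$. Hence $\|\sum Z_l^2(\chi u_0)\|\le c\|Hu_0\|$, and (\ref{RSZ}) gives $\|T(\chi u_0)\|\le c\|Hu_0\|$. For fixed $t$, let $u_0$ be the spectral projection of $u$ on $\{H\le1/t\}$, and let $u_1=u-u_0$. Then $u=\chi u_0+\chi u_1$, so
\[
\|V_tu-u\|\le ct\|Hu_0\|+c\|u_1\|\le c\|\min(1,tH)u\|.
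\]
As $\int_0^\infty\min(1,t\lambda)^2t^{-2}dt=2\lambda$, we obtain $[u]^2\le c\|H^{1/2}u\|^2$, which is (\ref{half}).

The hypotheses on $f$ imply
\[
|f\circ e^{tS}-f|\le L|\theta\circ e^{tS}-\theta|+c\min(\varepsilon,t),
\]
and the left-hand side vanishes outside $U$. So $\{f\}\le L\{\theta\}+c\varepsilon^{1/2}$. By (\ref{half}) for $\theta$,
\begin{equation}\label{fhalf}
[f]+\|f\|\le c\big(\|\theta\|_Z+\varepsilon^{1/2}\big).
\end{equation}
Finally, by density we may assume that $g$ is smooth and supported in $\{\chi=1\}$. Integration by parts shows that the integral to be estimated equals $-\int f\,Tg$, up to an error bounded by $c\|f\|\|g\|_Z$. By the spectral theorem $|\int f\,Tg|\le\pi^{-1}[f][g]$. We conclude by (\ref{fhalf}), and (\ref{half}) for $g$.
\end{proof}

\begin{theorem}\label{approx}
There are structural constants $N_0\ge1$ and $\kappa\in(0,1)$ such that for every $\varepsilon>0$ there is $\delta>0$, depending on $\varepsilon$ and the structure, with the following property. If $B$ is small, $\omega_a(B)<\delta$, and $u\in HW^{1,2}(B)$ solves (\ref{system}) in $B$ with $\|Xu\|_{2,B}\le1$ and $\|\F\|_{2,B}\le\delta$, then
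\[
\big\|(|Xu|-N_0)_+\big\|_{2,\kappa B}\le\varepsilon .
\]
\end{theorem}

\begin{proof}
The constants $N_0$ and $\kappa$ are specified in Step 4; they do not depend on the sequence below. If the statement fails for some $\varepsilon$, there are balls $B_k$ of radius $r_k$, and data $a_k,u_k,\F_k,\phi_k,\nu_k,\bar a_k$, which violate it with $\delta=1/k$.

\emph{Step 1: scaling and limits.} Pull everything back to $U$ by the maps $\Phi_k$ of Theorem \ref{scaling}. In doing so, subtract from $u_k$ and $\phi_k$ their means over $B_k$ and divide them by $r_k$, changing the argument of $\bar a_k$ accordingly. Rotate the frame $Z^k$, together with $a_k,\bar a_k,\F_k$, so that $\nu_k=e_1$. We keep the same names for the new objects. By (\ref{poincare}), $\|u_k\|_{Z^k}+\|\phi_k\|_{Z^k}\le c$. In $L^2(U)$,
\[
\F_k\to0,\qquad Z^k\phi_k\to e_1,\qquad a_k-\bar a_k(\phi_k)\to0 .
\]
With $\sigma_k=a_kZ^ku_k$, the system becomes
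\begin{equation}\label{eqk}
\int_Uh_k\,\sigma_k\cdot Z^k\varphi=\int_Uh_k\,\F_k\cdot Z^k\varphi .
\end{equation}
Let $\Gamma_k$ and $\Theta_k=\hat a_k\Gamma_k$ be formed from $Z^ku_k$ and $\sigma_k$, and let $b_k(t)=\widehat{\bar a_k(t)}$. Then $\hat a_k-b_k(\phi_k)\to0$ in $L^2(U)$. By (N1), Theorem \ref{kohn} and Rellich's theorem, along a subsequence:
\begin{itemize}
\item $(Z^k,h_k)\to(Z,h)$ with all derivatives, and $(Z,h)$ satisfies (N1), (N2);
\item $u_k\to v$ and $\phi_k\to\psi$ in $L^2_{loc}(U)$, with $Z\psi=e_1$ and $\|v\|_Z\le c$;
\item $Z^ku_k\rightharpoonup Zv$ and $\sigma_k\rightharpoonup\sigma$ in $L^2(U)$, so that $\Gamma_k\rightharpoonup\Gamma$ and $\Theta_k\rightharpoonup\Theta$, where $\Gamma,\Theta$ are formed from $Zv$ and $\sigma$;
\item $b_k\to b$ weakly$^*$ in $L^\infty(\R)$, where $b$ is Borel with values in $\E_{\mu_1}$.
\end{itemize}
By Theorem \ref{model}, $\psi$ is smooth and bounded. From (\ref{eqk}),
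\begin{equation}\label{eqlim}
\int_Uh\,\sigma\cdot Z\varphi=0\qquad\text{for all }\varphi\in C_0^\infty(U;\R^N).
\end{equation}

\emph{Step 2: products.} Let $\beta_k,\beta:\R\to\R$ be uniformly bounded Borel functions with $\beta_k\to\beta$ weakly$^*$. We claim that
\begin{equation}\label{product}
\beta_k(\phi_k)\rightharpoonup\beta(\psi),\qquad\beta_k(\phi_k)\Gamma_k\rightharpoonup\beta(\psi)\Gamma\qquad\text{in }L^2(U).
\end{equation}
Both sequences are bounded in $L^2$, so convergence in distributions is enough.

The primitives $P_k(t)=\int_0^t\beta_k$ are equi-Lipschitz and converge locally uniformly to $P(t)=\int_0^t\beta$. So $P_k(\phi_k)\to P(\psi)$ in $L^2_{loc}$. Applying $Z_1^k$, and using (\ref{chain}) and $Z_1^k\phi_k\to1$, we get the first limit.

The first limit, for the constant sequences $\beta$ and $\beta^2$, shows that $\beta(\phi_k)\to\beta(\psi)$ strongly in $L^2$. Hence in proving the second limit we may assume $\beta=0$. We may also assume that $\beta_k(t)=0$ for $|t|>1+\sup|\psi|$, since $\phi_k\to\psi$ in measure. Then $P_k\to0$ uniformly on $\R$.

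Fix $\eta\in C_0^\infty(U)$ and put $f_k=\eta P_k(\phi_k)$. Then $f_k\to0$ uniformly and, by (\ref{chain}),
\begin{equation}\label{Zf}
Z^kf_k-\eta\beta_k(\phi_k)e_1\to0\qquad\text{in }L^2 .
\end{equation}
Test (\ref{eqk}) with $f_k$ times a constant vector. By (\ref{Zf}), $\int h\eta\,\beta_k(\phi_k)\sigma_{k,1}\to0$. As $h\eta$ is an arbitrary test function, this settles the first component of $\Gamma_k$.

For the other components take $\eta_1\in C_0^\infty(U)$ equal to $1$ near the support of $\eta$, and put $\theta_k=\eta_1(\phi_k-\psi)$. Since $Z^k\phi_k$ and $Z^k\psi$ both tend to $e_1$, we have $\|\theta_k\|_{Z^k}\to0$. Moreover $f_k=\eta P_k(\psi+\theta_k)$, and the functions $(y,t)\mapsto\eta(y)P_k(\psi(y)+t)$ are equi-Lipschitz. Lemma \ref{jacobian}, with $g=\eta_1u_k^\alpha$, therefore gives
\[
\int\big(Z_1^kf_k\,Z_j^ku_k-Z_j^kf_k\,Z_1^ku_k\big)\to0\qquad(j\ge2).
\]
By (\ref{Zf}) this says that $\int\eta\,\beta_k(\phi_k)Z_j^ku_k\to0$. The claim is proved.

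\emph{Step 3: the limit system and strong convergence.} Apply (\ref{product}) to the entries of $b_k$, and recall that $\hat a_k-b_k(\phi_k)$ is uniformly bounded and tends to $0$ in $L^2$. We find
\begin{equation}\label{three}
\hat a_k\overset{*}{\rightharpoonup}b(\psi),\qquad\hat a_k\Gamma_k\rightharpoonup b(\psi)\Gamma,\qquad\hat a_k^T\Gamma_k\rightharpoonup b(\psi)^T\Gamma .
\end{equation}
In particular $\Theta=b(\psi)\Gamma$. Equivalently $\sigma=\bar a(\psi)Zv$, where $\bar a=\hat b$ takes values in $\E_{\mu_2}$ for some $\mu_2=\mu_2(\mu)>0$. By (\ref{eqlim}) and Theorem \ref{model}, $|\Gamma|\le c_1$ on $U_\rho$, with $c_1$ and $\rho$ structural.

Let $0\le\eta\in C_0^\infty(U)$. Test (\ref{eqk}) with $\eta u_k$ and (\ref{eqlim}) with $\eta v$. Since $u_k\to v$ in $L^2_{loc}$, we obtain $\int\eta h_k\,\sigma_k\cdot Z^ku_k\to\int\eta h\,\sigma\cdot Zv$. By (\ref{pivot}), this means that $\int\eta h_k\,\Theta_k\cdot\Gamma_k\to\int\eta h\,\Theta\cdot\Gamma$. Now
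\[
\mu_1\int\eta h_k|\Gamma_k-\Gamma|^2\le\int\eta h_k\big(\Theta_k\cdot\Gamma_k-\Theta_k\cdot\Gamma-\Gamma\cdot\hat a_k^T\Gamma_k+\hat a_k\Gamma\cdot\Gamma\big).
\]
By the last limit and (\ref{three}), each of the four products contributes $\int\eta h\,\Theta\cdot\Gamma$ in the limit, and the signs cancel. Hence $\Gamma_k\to\Gamma$ in $L^2_{loc}(U)$.

\emph{Step 4: conclusion.} By (\ref{pivot}), on $U_\rho$ we have $|Z^ku_k|\le N_0+c|\Gamma_k-\Gamma|$ for a structural $N_0\ge1$. Take $\kappa$ from (\ref{kappa}). In the original variables,
\[
\big\|(|Xu_k|-N_0)_+\big\|_{2,\kappa B_k}\le c\|\Gamma_k-\Gamma\|_{L^2(U_\rho)}\to0,
\]
a contradiction.
\end{proof}

\section{Estimates on the maximal function}

The following real variable statement is a weighted version, for Carnot--Carath\'eodory balls, of the arguments of \cite{CP} and \cite{Sh}. It will be used twice.

\begin{theorem}\label{realvar}
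Let $\kappa\in(0,1)$, $A\ge1$, $1<t<\infty$ and $W\ge1$. There is $\varepsilon_0>0$, depending only on these numbers and the doubling constant, with the following property. Let $B$ be a small ball of radius $r$, let $w\in A_t(2B)$ with constant at most $W$, let $\gamma>0$, and let $f,g\in L^1(B)$ be nonnegative. Assume that for all $\lambda>0$ and all balls $B'\subset B$ of radius at most $r$,
\begin{equation}\label{hyp}
f_{B'}\le\lambda,\quad g_{B'}\le\gamma\lambda\qquad\Longrightarrow\qquad\big((f-A\lambda)_+\big)_{\kappa B'}\le\varepsilon_0\lambda .
\end{equation}
Then
\[
\int_{\frac12B}f^tw\,dx\le c\Big(w(B)(f_B)^t+\gamma^{-t}\int_Bg^tw\,dx\Big).
\]
\end{theorem}

\begin{proof}
We may assume $f_B>0$. Write $\M=\M_B$ and $B_0=\frac12B$. The sets $E(\lambda)=\{x\in B_0:\M f(x)>\lambda\}$ are open. Let $\lambda\ge\lambda_0=c_0f_B$, where $c_0\ge1$ is large. By the weak type inequality, $|E(\lambda)|\le c|B|/c_0$; in particular $E(\lambda)\ne B_0$. For $x\in E(\lambda)$ let $\rho_x=d(x,B_0\setminus E(\lambda))$. Then $B_{\rho_x}(x)\cap B_0\subset E(\lambda)$, so $|B_{\rho_x}(x)|\le c|B|/c_0$ by (\ref{regular}). By doubling we can fix $c_0$ so that this forces $\rho_x\le\kappa r/100$.

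By Vitali's lemma there are disjoint balls $B_i=B_{\rho_i}(x_i)$, with $\rho_i=\rho_{x_i}$, such that the $5B_i$ cover $E(\lambda)$. Choose $y_i\in B_0\setminus E(\lambda)$ with $d(x_i,y_i)<2\rho_i$.

Consider an index $i$ for which $5B_i$ meets $\{\M g\le\gamma\lambda\}$. The ball $B'=10\kappa^{-1}B_i$ lies in $B$, and it contains $y_i$ and a point where $\M g\le\gamma\lambda$. So (\ref{hyp}) applies, and $f_i=(f-A\lambda)_+\mathbf 1_{10B_i}$ satisfies $\int f_i\le\varepsilon_0\lambda|10B_i|$.

Let $x\in5B_i\cap B_0$, and let $B_\rho(y)\ni x$ be a ball in the definition of $\M f(x)$. There are three cases.
\begin{itemize}
\item If $\rho\le2\rho_i$, then $B_\rho(y)\subset10B_i$, and $f_{B_\rho(y)}\le A\lambda+\M f_i(x)$.
\item If $2\rho_i<\rho\le r/5$, then $y_i\in B_{5\rho}(y)$, and $f_{B_\rho(y)}\le c\M f(y_i)\le c\lambda$.
\item If $\rho>r/5$, then $f_{B_\rho(y)}\le cf_B\le c\lambda$.
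\end{itemize}
Hence, with $A_1=A+c+1$,
\[
|E(A_1\lambda)\cap5B_i|\le|\{\M f_i>\lambda\}|\le c\varepsilon_0|5B_i| .
\]
By Lemma \ref{weights}(ii) and (\ref{regular}),
\[
w\big(E(A_1\lambda)\cap5B_i\big)\le c\varepsilon_0^\vartheta w(5B_i)\le c\varepsilon_0^\vartheta w(B_i\cap B_0).
\]
The sets $B_i\cap B_0$ are disjoint subsets of $E(\lambda)$. Summing over the indices considered,
\[
w\big(E(A_1\lambda)\big)\le c\varepsilon_0^\vartheta w\big(E(\lambda)\big)+w\big(\{x\in B_0:\M g>\gamma\lambda\}\big)\qquad(\lambda\ge\lambda_0).
\]
Choose $\varepsilon_0$ so that $cA_1^t\varepsilon_0^\vartheta\le\frac12$. Multiply by $A_1^t\lambda^{t-1}$, integrate over $(\lambda_0,T)$, absorb the first term on the right, and let $T\to\infty$. This gives
\[
\int_{B_0}(\M f)^tw\le c\,w(B)\lambda_0^t+c\gamma^{-t}\int_{B_0}(\M g)^tw .
\]
We conclude by Lemma \ref{weights}(i), since $f\le\M f$ a.e.
\end{proof}

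\begin{remark}\label{translate}
Let $1<s\le2$. Suppose that on every ball $B'$ as above, and for all multiples of the pair $(u,\F)$, the bounds $\|Xu\|_{s,B'}\le1$ and $\|\F\|_{s,B'}\le\delta$ imply $\|(|Xu|-N_1)_+\|_{s,\kappa B'}\le\varepsilon$. Then (\ref{hyp}) holds for $f=|Xu|^s$, $g=|\F|^s$, $A=(2N_1)^s$ and $\gamma=\delta^s$, provided $(2\varepsilon)^s\le\varepsilon_0$. To see this, divide $(u,\F)$ by $\lambda^{1/s}$ and use $(x^s-(2N_1)^s)_+\le2^s(x-N_1)_+^s$ for $x\ge0$.
\end{remark}

\section{$L^p$ estimate on $|Xu|$}

In this section $a$ is $(\delta,R)$-layered in $\Omega''$, and $B$ is a small ball of radius $r\le R$. The admissible values of $\delta$ never depend on $R$ or $B$.

\begin{theorem}\label{pbig}
Let $2<p<\infty$. If $\delta$ is small enough, depending on $p$ and the structure, then every solution $u\in HW^{1,2}(B)$ with $\F\in L^p(B)$ satisfies
\[
\|Xu\|_{p,\frac12B}\le c\big(\|Xu\|_{2,B}+\|\F\|_{p,B}\big),
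\]
with $c$ independent of $B$.
\end{theorem}

\begin{proof}
Take $N_0,\kappa$ from Theorem \ref{approx}. Take $\varepsilon_0$ from Theorem \ref{realvar}, with $A=4N_0^2$, $t=p/2$ and $w=1$. Then take $\delta$ from Theorem \ref{approx} with $4\varepsilon^2=\varepsilon_0$. By Remark \ref{translate}, Theorem \ref{realvar} applies and gives the estimate.
\end{proof}

We go below the exponent $2$ by duality.

\begin{lemma}\label{split}
Let $1<s<2$, and let $\delta$ be as in Theorem \ref{pbig} for $p=s'=s/(s-1)$. Let $u\in HW^{1,s}(B)$ solve (\ref{system}) with $\F\in L^s(B)$. Then $u=z+v$, where $z\in HW_0^{1,s}(B)$, the function $v$ belongs to $HW^{1,2}(\frac1{32}B)$ and solves (\ref{system}) there with zero datum, and
\[
\|Xz\|_{s,B}\le c\|\F\|_{s,B},\qquad\|Xv\|_{2,\frac1{32}B}\le c\big(\|Xu\|_{s,B}+\|\F\|_{s,B}\big),
\]
with $c$ independent of $B$.
\end{lemma}

\begin{proof}
For bounded $\G$, let $z^*\in HW_0^{1,2}(B)$ be the Lax--Milgram solution of the system with coefficients $a^T$ and datum $\G$. By the energy estimate and Theorem \ref{pbig},
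\begin{equation}\label{zstar}
\|Xz^*\|_{2,B}\le c\|\G\|_{2,B},\qquad\|Xz^*\|_{s',\frac12B}\le c\|\G\|_{s',B}.
\end{equation}
By (\ref{wpoincare}), applied on balls inside $\frac12B$, we also have $z^*\in HW^{1,s'}_{loc}(\frac12B)$.

Let $\F_0$ be bounded and vanish outside $\frac12B$, and let $z\in HW_0^{1,2}(B)$ solve (\ref{system}) with datum $\F_0$. Then $\int\G\cdot Xz=\int\F_0\cdot Xz^*$, and (\ref{zstar}) gives $\|Xz\|_{s,B}\le c\|\F_0\|_{s,B}$. Approximating $\F\mathbf 1_{\frac12B}$ in $L^s$, we obtain a solution $z\in HW_0^{1,s}(B)$ with this datum and with the stated bound. The function $v=u-z$ solves the homogeneous system in $\frac12B$.

Now let $\G$ vanish outside $\frac1{16}B$. Let $x_0$ be the center of $B$. Take a Lipschitz function $\eta$ of $d(x_0,\cdot)$, equal to $1$ on $\frac14B$ and to $0$ outside $\frac13B$, with $|X\eta|\le c/r$. Then $X\eta$ vanishes outside $D=\{r/4\le d(x_0,\cdot)\le r/3\}$. For $y\in D$, the ball $B_{r/8}(y)$ lies in $B$ and $\G$ vanishes on it. Apply Theorem \ref{pbig} on $B_{r/8}(y)$ and (\ref{wpoincare}) on $B_{r/16}(y)$, and cover $D$ by a bounded number of balls $B_{r/32}(y)$. Together with (\ref{poincare}) and (\ref{zstar}), this gives
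\[
\|Xz^*\|_{L^{s'}(D)}+r^{-1}\|z^*\|_{L^{s'}(D)}\le c|B|^{1/s'}\|\G\|_{2,B}.
\]
Put $\tilde v=v-v_B$. By density we may test the system for $z^*$ with $\eta\tilde v$, and the system for $v$ with $\eta z^*$. We get
\[
\int\G\cdot Xv=\int aX(\eta\tilde v)\cdot Xz^*=\int_Da(\tilde v\,X\eta)\cdot Xz^*-\int_DaXv\cdot(z^*X\eta).
\]
By H\"older's inequality and (\ref{poincare}), this is at most $c|B|\,\|\G\|_{2,B}\|Xv\|_{s,B}$ in absolute value. As $\G$ is arbitrary, $\|Xv\|_{2,\frac1{16}B}\le c\|Xv\|_{s,B}$. Finally, $v\in L^2(\frac1{32}B)$ by (\ref{wpoincare}).
\end{proof}

\begin{corollary}\label{approxs}
Let $1<s<2$. There is $N_1\ge1$, depending on $s$ and the structure, such that for every $\varepsilon>0$ the following holds if $\delta$ is small enough. If $u\in HW^{1,s}(B)$ solves (\ref{system}) with $\|Xu\|_{s,B}\le1$ and $\|\F\|_{s,B}\le\delta$, then
\[
\big\|(|Xu|-N_1)_+\big\|_{s,\frac\kappa{32}B}\le\varepsilon .
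\]
\end{corollary}

\begin{proof}
Assume $\delta\le1$ and write $u=z+v$ as in Lemma \ref{split}. Then $\|Xv\|_{2,\frac1{32}B}\le c_2$, where $c_2\ge1$ depends only on $s$ and the structure. Apply Theorem \ref{approx} to $v/c_2$ on $\frac1{32}B$, with tolerance $\varepsilon'$, and put $N_1=c_2N_0$. Since $(|Xu|-N_1)_+\le|Xz|+(|Xv|-N_1)_+$, the norm to be estimated is at most $c\delta+c_2\varepsilon'$. Choose first $\varepsilon'$ and then $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{weights}(iii) there is $s$ with $1<s<\min(2,s_0,p)$ such that $w\in A_{p/s}(2B')$ for all small balls $B'$, with uniform constant. Both $s$ and this constant depend only on $p,s_0,W$ and the structure. By H\"older's inequality and the $A_{p/s}$ condition,
\begin{equation}\label{Fs}
w(B)^{1/p}\|\F\|_{s,B}\le c\|\F\|_{L^p_w(B)} .
\end{equation}
Take $\varepsilon_0$ from Theorem \ref{realvar}, with $\kappa/32$ in place of $\kappa$, $A=(2N_1)^s$ and $t=p/s$. Then take $\delta$ from Corollary \ref{approxs} with $(2\varepsilon)^s=\varepsilon_0$. By Remark \ref{translate} and Theorem \ref{realvar} on the ball $\frac1{64}B$,
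\begin{equation}\label{almost}
\|Xu\|_{L^p_w(\frac1{128}B)}\le c\big(\|\F\|_{L^p_w(B)}+w(B)^{1/p}\|Xu\|_{s,\frac1{64}B}\big).
\end{equation}

It remains to estimate the last norm, and from here on constants may depend on $B$. Write $u=z+v$ as in Lemma \ref{split}. Take $\eta\in C_0^\infty(\frac1{32}B)$ with $0\le\eta\le1$ and $\eta=1$ on $\frac1{64}B$. Testing the system for $v$ with $\eta^{2k}v$ gives the Caccioppoli inequality $\|\eta^kv\|_X\le c\|\eta^{k-1}v\|$. By Theorem \ref{kohn} and Sobolev's inequality, $\|\eta^kv\|_{L^{p_1}}\le c\|\eta^kv\|_X$ for some $p_1>2$. Fix $k$ so large that $(1-\frac1k)\frac1{p_1}+\frac1k\le\frac12$. Then H\"older's inequality gives
\[
\|\eta^kv\|_X\le c\|\eta^{k-1}v\|\le c\|\eta^kv\|_X^{1-1/k}\|v\|_{1,B}^{1/k},
\]
whence $\|Xv\|_{2,\frac1{64}B}\le c\|v\|_{1,B}$. By (\ref{poincare}) and the bound on $Xz$,
\[
\|Xu\|_{s,\frac1{64}B}\le c\big(\|\F\|_{s,B}+\|u\|_{1,B}\big).
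\]
Inserting this in (\ref{almost}) and using (\ref{Fs}) finishes the proof.
\end{proof}

\section{Failure of the estimate at a characteristic point}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\lambda=\frac12(1-\frac4p)\in(0,\frac12)$ and $s=(x^2+y^2)/4$. We have
\[
|Xs|^2=|Xt|^2=s,\quad Xs\cdot Xt=0,\quad JXs=Xt,\quad\textstyle\sum X_i^2s=1,\quad\sum X_i^2t=0 .
\]
So for $u=V(s,t)$ and $t>0$,
\begin{equation}\label{flux}
aXu=(V_s-\gamma V_t)Xs+(V_t+\gamma V_s)Xt,
\end{equation}
and the equation becomes $\mathcal LV=s(V_{ss}+V_{tt})+V_s-\gamma V_t=0$. For $s,t\ge0$ define, with the principal branch of the power,
\[
V(s,t)=\int_\R\zeta^\lambda\,m(\tau)\,d\tau,\qquad\zeta=t+is\tanh\tau,\qquad m(\tau)=\frac{e^{-i\gamma\tau}}{\cosh\tau}.
\]
The substitution $\tau\to-\tau$ shows that $V$ is real. It is homogeneous of degree $\lambda$ and smooth for $t>0$, and $V(0,1)=\pi/\cosh(\pi\gamma/2)\ne0$. Since $|\zeta|\ge|\tanh\tau|\,(s^2+t^2)^{1/2}$ and $\lambda>0$, dominated convergence shows that $V$ is $C^1$ on the closed quadrant minus the origin. With $H=\lambda\zeta^{\lambda-1}$ one computes
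\[
m\,\mathcal L(\zeta^\lambda)=m\big(-i\partial_\tau H+(i\tanh\tau-\gamma)H\big)=-i\partial_\tau(mH).
\]
Hence $\mathcal LV=0$ for $t>0$.

Next, $V(s,0)=s^\lambda\hat k(\gamma)$, where $\hat k$ is the Fourier transform of the bounded, continuous and integrable function $k(\tau)=(i\tanh\tau)^\lambda/\cosh\tau$. The function $\hat k$ is real and continuous, and $\hat k(0)=\cos(\pi\lambda/2)\int|k|>0$. If it were positive everywhere, Fourier inversion would give $0<\int\hat k=2\pi k(0)=0$. So we can fix $\gamma$ with $\hat k(\gamma)=0$.

Extend $V$ as an odd function of $t$. It is then $C^1$ away from the origin, and for $t<0$ it solves $\mathcal LV=0$ with $-\gamma$ in place of $\gamma$, as required. On $\{t=0\}$ we have $V_s=0$. By (\ref{flux}), the conormal derivative $aXu\cdot Xt=sV_t$ is the same on both sides. Thus $u$ is a weak solution in $\R^3\setminus\{0\}$.

The function $|Xu|=\sqrt s\,|\nabla V|$ is continuous off the origin and not identically zero. It is homogeneous of degree $2\lambda-1=-4/p$ under the dilations $(x,y,t)\mapsto(\rho x,\rho y,\rho^2t)$, which multiply volume by $\rho^4$. Therefore $Xu\in L^2_{loc}$, while $Xu\notin L^p$ near $0$. Finally, cutting off a test function at distance $\rho$ from the origin produces an error $O(\rho^{2\lambda+2})$ in the weak formulation. So $u$ is a solution in all of $\R^3$.
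\end{proof}

\end{document}
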